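\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\f}{\frac}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The masses of doubly nonlinear ground states]{The set of masses of doubly nonlinear Schr\"odinger ground states on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the set of masses at which the focusing Schr\"odinger energy, with a power $p\in(2,6)$ on the edges and a power $q\in(2,4)$ at the vertices, has a ground state. The graphs are those of Boni and Dovetta, who asked whether this set is determined by a single threshold. For every $q\neq\f p2+1$ the answer is negative. We prove that the set is a finite union of closed intervals, and that up to a dilation every such union with the right behaviour at zero and at infinity occurs. The dilation can be avoided if and only if $q\le\f{2(p+2)}{6-p}$. For $q=\f p2+1$, every finite union of closed intervals occurs. We also correct the known non--existence statement for large masses, replacing it with a necessary and sufficient metric condition.
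\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\G$ be a connected metric graph with finitely many edges, at least one of which is a half--line, and let $V$ be its set of vertices. Loops and multiple edges are allowed. For $2<p<6$ and $2<q<4$ we consider the energy
\[
F(u)=\f12\int_\G|u'|^2\,dx-\f1p\int_\G|u|^p\,dx-\f1q\sum_{\vv\in V}|u(\vv)|^q
\]
on $H^1_\mu(\G):=\{u\in H^1(\G):\|u\|_2^2=\mu\}$. Its minimizers are the ground states at mass $\mu$. The object of this paper is the set
\[
\M(\G):=\{\mu>0\,:\,\text{a ground state at mass $\mu$ exists}\}.
\]

Without the vertex term, Adami, Serra and Tilli \cite{AST15,AST16} showed that the condition
\[
\text{(H)\qquad through each point of $\G$ there runs a trail containing two half--lines}
\]
prevents ground states at all masses, except on the line and on the towers of bubbles. With the vertex term, ground states on the line exist at all masses \cite{BD21}. On a star graph with at least three half--lines, Adami, Boni and Dovetta \cite{ABD} proved that $\M(\G)$ has the form $(0,\mu^*]$ if $q<\f p2+1$ and $[\mu^*,+\infty)$ if $q>\f p2+1$, and that it is either empty or $(0,+\infty)$ if $q=\f p2+1$. Related models are studied in \cite{BBDT,BDS}.

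The closest work to ours is by Boni and Dovetta \cite{BD}; we refer throughout to its arXiv version. It deals with the class $\GG$ of graphs that satisfy (H), have at least three half--lines and have no vertex of degree less than three. Theorem 1.1 there states that for $\G\in\GG$ there are $0<\underline\mu\le\overline\mu$ such that
\begin{equation}\label{BD}
\begin{aligned}
(0,\underline\mu)&\subset\M(\G)\subset(0,\overline\mu]&&\text{if }q<\tfrac p2+1,\\
(\overline\mu,+\infty)&\subset\M(\G)\subset[\underline\mu,+\infty)&&\text{if }q>\tfrac p2+1.
\end{aligned}
\end{equation}
The authors ask whether one can always take $\underline\mu=\overline\mu$, and they leave the case $q=\f p2+1$ open. Outside $\GG$, non--existence at an intermediate mass is shown in \cite[Theorems 1.7--1.9]{BD}, and in \cite{AGS} for a linear potential. We know of no earlier description of $\M(\G)$ between the two thresholds.

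We begin with the extreme masses, because the first line of \eqref{BD} needs an additional hypothesis. Let $d$ be the distance on $\G$ and $|B(x,r)|$ the total length of a ball, and consider the condition
\[
\text{(N)\qquad $|B(x,r)|=2r$ for some $x\in\G$ and some $r>\tfrac q2\,d(x,V)$.}
\]

\begin{theorem}\label{thm:ends}
Let $\G\in\GG$.
\begin{itemize}
\item[(i)] If $q<\f p2+1$, then $\M(\G)$ contains all small masses. It contains all large masses if {\rm(N)} holds, and it is bounded if {\rm(N)} fails.
\item[(ii)] If $q>\f p2+1$, then $\M(\G)$ contains all large masses and $\inf\M(\G)>0$.
\end{itemize}
\end{theorem}

Part (ii) and the first claim of (i) are due to \cite{BD}. For $\G\in\GG$, the point $x$ in (N) can only be the midpoint of a loop at a vertex of degree four, so \eqref{BD} is true for graphs without loops. It is false in general. Let $\PP_h$ consist of a loop of length $2h$ whose vertex is joined to a second vertex $o$ by two edges of length $h$. Attaching three half--lines at $o$ gives a graph in $\GG$ that satisfies (N) with $r=2h$. The gap in \cite{BD} is in Step 1 of the proof of Proposition 4.3: a trail may pass twice through a vertex of degree four, and then it uses all the edges at that vertex.

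We now turn to all masses. By a \emph{closed interval} we mean an interval that is closed in $(0,+\infty)$, possibly a single point. We call $S\subset(0,+\infty)$ \emph{admissible} if it is a finite union of closed intervals and
\begin{itemize}
\item when $q<\f p2+1$, it contains all small masses;
\item when $q>\f p2+1$, it contains all large masses and $\inf S>0$.
\end{itemize}
When $q=\f p2+1$ nothing more is required.

\begin{theorem}\label{thm:finite}
Let $\G\in\GG$. The intersection of $\M(\G)$ with any compact interval of $(0,+\infty)$ is a finite union of compact intervals. If $q\ne\f p2+1$, then $\M(\G)$ is admissible.
\end{theorem}

Our main results are the converse statements. They involve the exponent
\[
q_\#:=\f{2(p+2)}{6-p}>\max\Big\{p,\f p2+1\Big\}.
\]
Note that $q<q_\#$ holds automatically when $p\ge\f{10}3$.

\begin{theorem}\label{thm:low}
Let $q\le q_\#$. For every admissible set $S$ there is $\G\in\GG$ with $\M(\G)=S$. If $S$ is bounded, $\G$ can be chosen without loops.
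\end{theorem}

\begin{theorem}\label{thm:high}
Let $q>q_\#$.
\begin{itemize}
\item[(i)] For every admissible set $S$ and every small enough $\eps>0$ there is $\G\in\GG$ with $\M(\G)=\eps S$.
\item[(ii)] There is $m_0>0$, depending only on $p$ and $q$, such that on every graph $\G$ the conditions $\mu\in\M(\G)$ and $\mu\ge m_0$ imply $[\mu,+\infty)\subset\M(\G)$.
\end{itemize}
\end{theorem}

By (ii), the admissible set $\{m_0\}\cup[2m_0,+\infty)$ is never attained when $q>q_\#$. Hence the range in Theorem \ref{thm:low} is optimal. The question of \cite{BD} is answered at once.

\begin{corollary}
Let $q\ne\f p2+1$. Up to a dilation, the sets $\M(\G)$ with $\G\in\GG$ are exactly the admissible sets. In particular, there are graphs in $\GG$ for which \eqref{BD} holds, $\M(\G)$ has any prescribed number $\geq2$ of components, and the optimal ratio $\overline\mu/\underline\mu$ is as large as we wish.
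\end{corollary}

For $q=\f p2+1$, Theorem \ref{thm:low} shows that no analogue of \eqref{BD} can hold. Two points are not settled here. For $q=\f p2+1$ we do not exclude that components of $\M(\G)$ accumulate at $0$ or at $+\infty$. For $q>q_\#$ we do not determine exactly which dilations of a given set are attained.

Let us comment on the proofs. Theorems \ref{thm:ends}--\ref{thm:finite} rest on an identity for the excess of energy over the soliton. It comes from the classical completion of the square \cite{Bog}, applied along a trail, and it refines the count of preimages in \cite{AST15}. Condition (N) compares two exponentially small terms; for the cubic equation without vertex terms, such comparisons are made in \cite{BMP}. For Theorems \ref{thm:low}--\ref{thm:high} we attach to a common vertex one block for each interval of $S$, and we adjust two lengths in each block by Brouwer's theorem. If $q\le q_\#$, the block is a cluster of vertices on which ground states are almost constant. Bundles of many parallel edges, which we use to build it, already appear in \cite[Theorem 1.8]{BD}. If $q>q_\#$, the block is a perturbed tower of bubbles \cite{AST15}, which holds a soliton in place at a distance from the vertices.

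Section \ref{sec:prel} contains the preliminaries, and Section \ref{sec:ends} proves Theorems \ref{thm:ends}--\ref{thm:finite}. Section \ref{sec:thick} studies graphs on which vertex values are necessarily small and proves Theorem \ref{thm:high}(ii). The two constructions are in Sections \ref{sec:low} and \ref{sec:high}.

\smallskip
\textbf{Notation.} Functions are real--valued. We write $T(u)=\|u'\|_2^2$, $P(u)=\|u\|_p^p$, $Q(u)=\f1q\sum_{\vv\in V}|u(\vv)|^q$ and $E=\f12T-\f1pP$. Moreover $s=s(u)=\max_V|u|$ and $n=\#V$. The positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{sec:prel}

\subsection{Existence criterion and scaling}
Set
\[
\alpha=\f2{6-p},\qquad\beta=\f{p-2}{6-p},\qquad\gamma=2\beta+1=\f{q_\#}2,\qquad\kappa=\alpha q-\gamma=\f{2q-p-2}{6-p}.
\]
On $\R$, the minimum of $E$ at mass $\mu$ is $-\theta\mu^\gamma$, where $\theta=\theta(p)>0$. It is attained by the soliton
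\begin{equation}\label{sol}
\phi_\mu(x)=\Big(\f p2k_\mu^2\Big)^{\f1{p-2}}\operatorname{sech}^{\f2{p-2}}\Big(\f{p-2}2k_\mu x\Big),\qquad k_\mu=k_1\mu^\beta,
\end{equation}
which satisfies $\f12(\phi_\mu')^2=\f12k_\mu^2\phi_\mu^2-\f1p\phi_\mu^p$. For $\tau>0$ put
\[
F^\tau=E-\tau Q,\qquad\Delta(u)=E(u)+\theta\|u\|_2^{2\gamma},\qquad J^\tau=\Delta-\tau Q,\qquad J=J^1,
\]
and let $\M^\tau(\G)$ be the set of masses of the ground states of $F^\tau$. The substitution $u(x)=\eps^\alpha\tilde u(\eps^\beta x)$ gives
\begin{equation}\label{scal}
\M^\tau(\G)=\eps\,\M^{\tau\eps^\kappa}(\eps^\beta\G).
\end{equation}
To \emph{normalize} a problem at mass $\mu$ means to use \eqref{scal} with $\eps=\mu$, so that the mass becomes $1$.

We use two results of \cite[Section 2]{BD}. The first is that $\inf_{H^1_\mu}F^\tau\le-\theta\mu^\gamma$ and
\begin{equation}\label{crit}
\mu\in\M^\tau(\G)\iff J^\tau(u)\le0\ \text{ for some }u\in H^1_\mu(\G)
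\end{equation}
(Corollary 2.6 there; the values $\tau\neq1$ that we need reduce to $\tau=1$ by \eqref{scal}). The second is that a ground state has the same restriction to all the half--lines issuing from one vertex (Lemma 2.4 there).

Up to a sign, ground states are positive and solve, for some $\lambda$,
\begin{equation}\label{EL}
u''+u^{p-1}=\lambda u\ \text{ on each edge},\qquad\sum_{e\ni\vv}u_e'(\vv)=-\tau u(\vv)^{q-1}\ \text{ at each vertex},
\end{equation}
where the derivatives are outgoing. On every graph with a half--line,
\begin{equation}\label{GN}
\|u\|_\infty^2\le2\|u\|_2\|u'\|_2,\qquad P(u)\le\|u\|_\infty^{p-2}\|u\|_2^2.
\end{equation}
Hence, if $J^\tau(u)\le0$ and both $\|u\|_2$ and $n\tau$ are bounded, then
\begin{equation}\label{apriori}
T(u)+\|u\|_\infty\le C,\qquad\Delta(u)\le\f{n\tau}q\,s^q.
\end{equation}

\subsection{Functions close to the soliton level}
Let $\G$ satisfy (H), let $0\le u\in H^1_\mu(\G)$ and let $M=\max u$. Let $\Gamma:\R\to\G$ be the arclength parametrization of a trail containing two half--lines, with $u(\Gamma(0))=M$. Put
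\[
k=\Big(\f2pM^{p-2}\Big)^{1/2},\qquad W(t)=\f{k^2}2t^2-\f1pt^p\ge0\quad(0\le t\le M).
\]

\begin{lemma}\label{lem:prof}
Let $\mu$ range in a compact subset of $(0,+\infty)$, and write $\Delta=\Delta(u)$.
\begin{itemize}
\item[(a)] We have $\Delta\ge\int_{\G\setminus\Gamma}\big(\f12|u'|^2+W(u)\big)\,dx$. If $\Delta\to0$ and $\mu\to\bar\mu$ along a sequence of functions and graphs, then $u\circ\Gamma\to\phi_{\bar\mu}$ in $H^1(\R)$ and $\|u\|_{H^1(\G\setminus\Gamma)}\to0$.
\end{itemize}
Given $l>0$, there are $\Delta_0,C>0$, independent of $\G$, such that $\Delta\le\Delta_0$ implies:
\begin{itemize}
\item[(b)] $u\le C\sqrt\Delta$ on each edge of length at least $l$ that is not in $\Gamma$;
\item[(c)] $u(y)\ge u(x)e^{-kd(x,y)}-C\sqrt\Delta$ for all $x,y\in\G$;
\item[(d)] $u(\Gamma(t))\le Ce^{-k|t|}+C\sqrt\Delta$ for all $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=\sqrt{2W}$, $v=u\circ\Gamma$ and $\varrho=v'+\sgn(t)w(v)$. Expanding $\varrho^2$ gives
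\begin{equation}\label{id}
\Delta=D(M)+\f12\int_\R\varrho^2\,dt+\int_{\G\setminus\Gamma}\Big(\f12|u'|^2+W(u)\Big)dx,
\end{equation}
where $D(M)=2\int_0^Mw\,dt-\f\mu pM^{p-2}+\theta\mu^\gamma$. Applying \eqref{id} to $\phi_\mu$ on $\R$ shows that $D(\phi_\mu(0))=0$. Moreover $D'(M)=\f{p-2}pM^{p-3}(m(M)-\mu)$, where $m(M)=2\int_0^Mt^2/w\,dt$ is the mass of the soliton of height $M$. This mass increases from $0$ to $+\infty$. Thus $D\ge0$, which proves the inequality in (a).

If $\Delta\to0$, it follows that $M\to\phi_{\bar\mu}(0)$, that $\varrho\to0$ in $L^2$ and that $v$ is bounded in $H^1$. Any weak limit $\bar v$ solves $\bar v'=-\sgn(t)w(\bar v)$ with $\bar v(0)=\max\bar v=\phi_{\bar\mu}(0)$. So $\bar v$ is $\phi_{\bar\mu}$ with a constant piece inserted at the top. Its mass is at most $\bar\mu$, hence $\bar v=\phi_{\bar\mu}$. Therefore $v$ converges in $L^2$ and the mass outside $\Gamma$ tends to $0$. The derivatives converge by the definition of $\varrho$ and by \eqref{id}.

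(b) By (a), if $\Delta_0$ is small then $u\le M/2$ on such an edge $e$. There $W(u)\ge cu^2$, so $\|u\|_{H^1(e)}^2\le C\Delta$.

(c) Since $w(t)\le kt$, \eqref{id} gives $|u'|\le ku+f$ on $\G$, with $\|f\|_2^2\le2\Delta$. Integrate this along a shortest path from $x$ to $y$.

(d) By symmetry, let $t\ge0$. Fix $\eta\in(0,\f12)$ such that $w'\ge k/2$ on $[0,2\eta M]$. Let $t_0>0$ be the first time at which $v=\eta M$, so that $t_0\le\mu/(\eta M)^2\le C$. Let $\tilde v$ solve $\tilde v'=-w(\tilde v)$ with $\tilde v(t_0)=\eta M$. It is the tail of a soliton, so $\tilde v\le Ce^{-kt}$. As long as $v\le2\eta M$, we have $(v-\tilde v)'=-a(t)(v-\tilde v)+\varrho$ with $a\ge k/2$, and hence $|v-\tilde v|\le\sqrt{2\Delta/k}$. If $\Delta_0$ is small, $v$ cannot reach $2\eta M$ after $t_0$, so this estimate holds for all $t\ge t_0$.
\end{proof}

If $\G$ has at least three half--lines, one of them is not in $\Gamma$. Then (b) and (c) give
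\begin{equation}\label{third}
s\le Ce^{k\operatorname{diam}V}\sqrt{\Delta(u)}\qquad\text{whenever }\Delta(u)\le\Delta_0.
\end{equation}

\section{Extreme masses and finiteness: proof of Theorems \ref{thm:ends}--\ref{thm:finite}}\label{sec:ends}

Under (H), for every $x\in\G$ and almost every $t>0$ there are at least two points at distance $t$ from $x$, one on each arm of a trail through $x$. Thus $|B(x,r)|-2r$ is non--negative and non--decreasing in $r$.

\begin{lemma}\label{lem:neck}
Let $\G$ satisfy {\rm(H)}, and let $|B(x,r)|=2r$ and $\delta=d(x,V)$. If $\mu^\beta(r-\delta)\ge2$, there is $u\in H^1_\mu(\G)$ such that
\[
\mu^{-\gamma}J^\tau(u)\le Ce^{-2k_\mu r}-c\,\tau\mu^\kappa e^{-qk_\mu\delta},
\]
where $c,C$ depend only on $p,q$.
\end{lemma}

\begin{proof}
By scaling we may take $\mu=1$. Multiply $\phi_1$ by an even cut--off function, equal to $1$ on $[0,r-1]$ and to $0$ beyond $r$, and restore the mass by a constant factor. The resulting function $\psi$ satisfies $\|\psi-\phi_1\|_{H^1}\le Ce^{-k_1r}$. Since $\phi_1$ minimizes the $C^2$ functional $\Delta$ on $H^1(\R)$, we get $\Delta(\psi)\le Ce^{-2k_1r}$. For almost every $t<r$ exactly two points lie at distance $t$ from $x$. Hence $u=\psi(d(x,\cdot))$ has the same mass and the same value of $\Delta$ as $\psi$. At a vertex nearest to $x$ it equals $\psi(\delta)\ge ce^{-k_1\delta}$.
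\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Existence for small masses in (i) and for large masses in (ii) is proved in \cite[Propositions 3.1--3.2]{BD}: in both cases the normalized problem has $\tau=\mu^\kappa\to+\infty$. Existence for large masses under (N) follows from Lemma \ref{lem:neck} and \eqref{crit}.

In the two remaining cases $\tau=\mu^\kappa\to0$. Suppose that the normalized problems have positive ground states $u$ along a sequence. By \eqref{apriori}, $\Delta(u)\le\sigma^2:=n\tau s^q/q$, with $0<s\le C$ and $\sigma=o(s)$. If $q>\f p2+1$ and $\mu\to0$, then \eqref{third} gives $s\le C\sigma$, a contradiction.

Now let $q<\f p2+1$ and $\mu\to+\infty$, and assume that (N) fails.

\emph{Step 1.} On $\G$, let $X(x,\eta)=|B(x,r)|-2r$ with $r=\f q2d(x,V)+\eta$. We claim that
\begin{equation}\label{excess}
X(x,\eta)\ge c\min\{\eta,1\}\qquad\text{for all }x\in\G,\ \eta\geq0.
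\end{equation}
For each edge $e$, the function $X$ on $e\times[0,1]$ is obtained from finitely many affine functions by sums, minima and maxima. So it is affine on each of finitely many convex polygons covering $e\times[0,1]$. We have $X\ge0$, and $X>0$ for $\eta>0$ because (N) fails. Hence $X\ge c\eta$ at all the corners of the polygons, for some $c>0$. On an unbounded polygon $X$ is non--decreasing in $x$, being affine and non--negative. Therefore $X\ge c\eta$ on every polygon, and monotonicity in $\eta$ gives \eqref{excess}.

\emph{Step 2.} We work on $\mu^\beta\G$, whose edges are eventually longer than $1$. Let $C_0$ be the constant of Lemma \ref{lem:prof} and let $x_0=\Gamma(0)$. Define $r$ by $Me^{-kr}=3C_0\sigma$. By (c), $u\ge2C_0\sigma$ on $B(x_0,r)$. By (b) and (d), each point of this ball is of the form $\Gamma(t)$ with $|t|\le r+C$. Hence
\[
|B(x_0,r)|-2r\le C.
\]
Since $s>2C_0\sigma$, a vertex where $u=s$ also lies on $\Gamma$, and (d) gives $s\le2C_0e^{-kd(x_0,V)}$. It follows that $e^{-kr}\le C\sqrt\tau\,e^{-qkd(x_0,V)/2}$, that is, $\eta:=r-\f q2d(x_0,V)\to+\infty$. Rescaling \eqref{excess} yields $c\min\{\eta,\mu^\beta\}\le C$, a contradiction.
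\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Theorem \ref{thm:ends} it is enough to prove the first claim. Let $I\subset(0,+\infty)$ be a compact interval. Let $Z$ be the set of positive $H^1$ solutions $(u,\lambda)$ of \eqref{EL}, with $\tau=1$, such that $\|u\|_2^2\in I$ and $J(u)\le0$. By \eqref{crit}, $\M(\G)\cap I$ is the image of $Z$ under the mass.

On $Z$ we have $T(u)\le C$ and
\[
\lambda\mu=P(u)+qQ(u)-T(u)\ge-2F(u)\ge2\theta\mu^\gamma,
\]
so $c\le\lambda\le C$. By \eqref{apriori} and \eqref{third}, either $\Delta_0\le Cs^q$ or $s^2\le Cs^q$. In both cases $s\ge c$.

On each half--line, $u$ is a translate of the soliton solving $u''+u^{p-1}=\lambda u$. So an element of $Z$ is determined by $\lambda$, by one translation parameter for each half--line, and by the Cauchy data at one end of each bounded edge. In this way we regard $Z$ as a subset of a Euclidean space.

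The set $Z$ is compact. Indeed, any sequence in $Z$ has a subsequence converging in $C^1$ on the bounded parts of the edges to a non--negative solution with $s\ge c$. If this limit vanished at a point, all its outgoing derivatives there would vanish, and by uniqueness for the Cauchy problem and connectedness it would be identically zero. So it is positive. Hence the translation parameters stay bounded, the convergence holds in $H^1(\G)$, and the limit is in $Z$.

Near a point of $Z$ the solutions of the Cauchy problems stay positive on the bounded edges, so they depend analytically on the parameters. Thus continuity at the vertices, the vertex conditions, $\|u\|_2^2\in I$ and $J(u)\le0$ are analytic equations and inequalities, and $Z$ is semianalytic. A compact semianalytic set has finitely many connected components \cite[Corollary 2.7]{BM}. The mass maps each of them onto a compact interval.
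\end{proof}

\section{Thick graphs: proof of Theorem \ref{thm:high}(ii)}\label{sec:thick}

We say that $\G$ is \emph{$\delta$--thick at mass $\mu$} if
\[
\max_V|\varphi|^2\le\delta\big(\mu^{-\beta}T(\varphi)+\mu^\beta\|\varphi\|_2^2\big)\qquad\text{for all }\varphi\in H^1(\G).
\]
Equivalently, $\mu^\beta\G$ is $\delta$--thick at mass $1$. On such graphs, ground states are uniformly small. From now on $\sigma:=\f12\min\{p,q\}>1$.

\begin{lemma}\label{lem:thick}
For all $\eta,L>0$ there is $\delta=\delta(p,q,\eta,L)>0$ with the following property. If $\G$ is $\delta$--thick at mass $1$ and $u$ is a ground state of $F^\tau$ at mass $1$ with $T(u)\le L$, then $\|u\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
Let $u>0$ and $g=-F^\tau(u)\ge\theta$. We have $s^2\le\delta(L+1)$. Suppose that $u>\eta$ somewhere on an edge $e$. Then $\eta^2-s^2\le2\sqrt L\|u\|_{L^2(e)}$, so for small $\delta$ the mass of $u$ on $e$ is at least some $c_0=c_0(\eta,L)>0$.

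Let $b=s(1-d(\cdot,V))_+$. Define $u_1=\min\{u,b\}$ on $e$ and $u_1=u$ elsewhere. Define $u_2\in H^1(\R)$ by placing $\max\{u,b\}|_e$ on the line and joining each finite end to $0$ by a linear piece of length $1$. The masses $\mu_1,\mu_2$ of $u_1,u_2$ and their energies satisfy
\[
0<\mu_1\le1-\f{c_0}2,\qquad\mu_1+\mu_2\le1+2s^2,\qquad F^\tau(u_1)+E(u_2)\le-g+2s^2.
\]
From $F^\tau(u_1/\sqrt{\mu_1})\ge-g$ we obtain
\[
F^\tau(u_1)\ge-g\mu_1^\sigma+\tfrac12(1-\mu_1^{\sigma-1})T(u_1).
\]
Moreover $E(u_2)\ge-\theta\mu_2^\gamma\ge-g(1-\mu_1)-Cs^2$. We add these inequalities and apply thickness to $u_1$, which equals $u$ on $V$. This gives
\[
(1-\mu_1^{\sigma-1})\big(g\mu_1+\tfrac12T(u_1)\big)\le Cs^2\le C\delta\big(\mu_1+T(u_1)\big),
\]
which is impossible for small $\delta$.
\end{proof}

\begin{corollary}\label{cor:thick}
There is $\delta_0=\delta_0(p,q)>0$ such that, if $\G$ is $\delta_0$--thick at mass $\mu$ and $Q(u)\le\delta_0(T(u)+\mu^\gamma)$ for all $u\in H^1_\mu(\G)$, then $\mu\notin\M(\G)$.
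\end{corollary}

\begin{proof}
A ground state of the normalized problem would satisfy $(\f12-\delta_0)T+\theta-\delta_0\le P/p$. For small $\delta_0$, \eqref{GN} then gives $T\le L(p)$ and $\|u\|_\infty\ge c(p)$. This contradicts Lemma \ref{lem:thick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(ii)]
Let $\mu\in\M(\G)$. Let $u$ be a ground state of the normalized problem, where $\tau=\mu^\kappa$ and $\kappa>0$, and put $g=-F^\tau(u)\ge\theta$. Then
\begin{equation}\label{der}
\f d{dt}\Big|_{t=1}t^{-\gamma}F^\tau(\sqrt t\,u)=-\f{q-q_\#}2\,g-\f{q-2}4\,T(u)+\f{q-p}{2p}\,P(u).
\end{equation}
We claim that this is negative when $\mu\ge m_0(p,q)$.

Since $P\le CT^{(p-2)/4}$, there is $L=L(p,q)$ such that \eqref{der} is negative if $g\ge L$ or $T(u)\ge L$. It is also negative if $\|u\|_\infty\le\eta$, for a suitable $\eta=\eta(p,q)$. Let $\delta$ be given by Lemma \ref{lem:thick}. If the normalized graph is $\delta$--thick, the claim follows. Otherwise there is $\varphi$ with $\|\varphi\|_{H^1}=1$ and $\max_V|\varphi|^2>\delta$. Then $F^\tau(\varphi)\le\f12-\f\tau q\delta^{q/2}\le-L$ for $\mu\ge m_0$. Since $F^\tau(t\varphi)\le t^2F^\tau(\varphi)$ for $t\ge1$, we get $g\ge L$, and the claim follows again.

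The function $\mu\mapsto\inf_{H^1_\mu}F$ is concave, being an infimum of the concave functions $\mu\mapsto F(\sqrt\mu\,v)$. So $f(\mu)=\mu^{-\gamma}\inf_{H^1_\mu}F$ is continuous. By the claim, $f$ has negative right derivative at each point of $\M(\G)\cap[m_0,+\infty)$. Let $\mu_1$ be such a point and let $\mu_2>\mu_1$. The minimum of $f$ on $[\mu_1,\mu_2]$ is less than $-\theta$. By \eqref{crit} it is attained at a point of $\M(\G)$, and this point can only be $\mu_2$.
\end{proof}

\section{Prescribed masses for $q\le q_\#$: proof of Theorem \ref{thm:low}}\label{sec:low}

Write $S$ as the union of compact intervals $[a_i,b_i]$, $i=1,\dots,m$, and possibly of an \emph{initial} interval $(0,b_0]$ and a \emph{final} interval $[a,+\infty)$. The intervals need not be disjoint.

If there is a final interval, our graph will contain a copy of $\PP_h$, attached at $o$. A function $w$ on $\PP_h$ with $w(o)=0$ satisfies \eqref{GN} and $\|w\|_2\le2h\|w'\|_2$. So we can fix $h$ so small that
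\begin{equation}\label{probe}
\mathcal N(w):=\f1p\int_{\PP_h}|w|^p\,dx+\f1q|w(\vv_h)|^q\le\f14T(w)\qquad\text{if }w(o)=0,\ \|w\|_2^2\le2a,
\end{equation}
where $\vv_h$ is the vertex of the loop. By Lemma \ref{lem:neck} with $\delta=h$ and $r=2h$, there is $\Lambda>a$ such that $[\Lambda,+\infty)\subset\M(\G)$, whatever the rest of the graph is. We add $[a,\Lambda]$ to the list of compact intervals. If there is no final interval, we omit $\PP_h$ and set $\mathcal N=0$.

\smallskip
\emph{Step 1: the graphs.} Let $R$ be a large parameter; the symbols $o(\cdot)$, $O(\cdot)$ and $\asymp$ refer to $R\to+\infty$. Set
\[
\eps=1,\ \ B=0\quad\text{if }q<q_\#,\qquad\qquad\eps=R^{1-p/2},\ \ B=\eps/p\quad\text{if }q=q_\#.
\]
We use the variable $z=z(\mu)=\mu^{q/2-1}$ and the function $\psi(z)=\theta\mu^{\gamma-1}-B\mu^{p/2-1}$. If $q<q_\#$, then $\psi$ is a multiple of a power of $z$ with exponent greater than $1$. If $q=q_\#$, then $\psi=\theta z-Bz^{(p-2)/(q-2)}$ with $p<q$. In both cases $\psi''\asymp\eps$ on compact sets.

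For $i\ge1$, let $A_i^*z-C_i^*$ be the chord of $\psi$ between $z(a_i)$ and $z(b_i)$, meaning the tangent if $a_i=b_i$. Then $A_i^*\asymp1$ and $C_i^*\asymp\eps$, and $\theta-A_i^*\asymp\eps$ if $q=q_\#$. If there is an initial interval, let $A_0^*=\psi(z(b_0))/z(b_0)$. Our parameters $A_i,C_i$ range in the box $\Pi$ defined by $|A_i-A_i^*|\le\eta\eps$ and $|C_i-C_i^*|\le\eta\eps$, where $\eta>0$ is small and independent of $R$. All estimates will be uniform on $\Pi$. We put $C_0=0$, and $A_0=0$ if there is no initial interval.

A \emph{cluster} with $n\ge2$ vertices and length $\ell$ consists of $\nu$ copies of $[0,\ell/\nu]$, glued together at $n$ equally spaced points that include the endpoints. For $i\ge1$ let $\CC_i$ be the cluster with
\[
n_i=\lfloor qA_i^*R^{q/2}\rfloor,\qquad\ell_i=\big(n_i/(qA_i)\big)^{2/q}.
\]
Then $\ell_i\asymp R$ and $\f1p\ell_i^{1-p/2}=B+o(\eps)$. Let $\CC_0$ be a further cluster, of large length $\ell_0$. If there is an initial interval, we take $n_0$ large and $\ell_0=(n_0/(qA_0))^{2/q}$. Otherwise we take $n_0=2$.

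Choose a vertex $o_i$ in each $\CC_i$ and put $o=o_0$. For $i\ge1$, join $o_i$ to $o$ by two edges, called \emph{links}, of length
\[
d_i=1/(C_i\ell_i)\asymp1/(\eps R).
\]
Finally attach at $o$ a number $N$ of half--lines, and $\PP_h$ if it is needed. The resulting graph $\G$ belongs to $\GG$, and its only possible loop is that of $\PP_h$.

The numbers $N$, $\ell_0$, $\nu$ are chosen large, in this order, depending on $R$. We call a quantity \emph{negligible} if these choices make it smaller than any prescribed positive function of $R$.

\smallskip
\emph{Step 2: extreme masses.} Let $u\in H^1_\mu(\G)$ and $T=T(u)$. Each of the $\nu$ intervals forming $\CC_i$ contains all its vertices. Averaging over these intervals, and over the half--lines, we find for $\vv\in\CC_i$
\begin{equation}\label{cl}
u(\vv)^2\le\f\mu{\ell_i}+\f2\nu\sqrt{\mu T},\qquad|u(\vv)^2-u(o_i)^2|\le\f2\nu\sqrt{\mu T},\qquad u(o)^2\le\f2N\sqrt{\mu T}.
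\end{equation}
Hence the clusters contribute to $Q(u)$ at most $C\mu^{q/2}+o(1)(\mu T)^{q/4}$. Together with \eqref{GN}, this shows that
\begin{equation}\label{bound}
T(u)\le C\mu\qquad\text{if $J(u)\le0$ and $\mu$ is bounded.}
\end{equation}
We shall also use the inequality $(\mu T)^{q/4}\le\mu^\kappa(T+\mu^\gamma)$.

If there is no final interval, then $\kappa\le0$ and $q/2<\gamma$. By \eqref{cl}, the hypotheses of Corollary \ref{cor:thick} hold for all $\mu\ge\mu_+$, with $\mu_+$ independent of $R$. If there is a final interval, we take $\mu_+>\Lambda$.

If there is an initial interval, then again $\kappa\le0$ and $q/2<\gamma$. Take $u\in H^1_\mu(\G)$ equal to a constant $s$ on the bounded edges, whose total length is at most $2\ell_0$, and to $se^{-\mu^\beta x}$ on the half--lines. Then $T\le\mu^\gamma$ and $\ell_0s^2\ge\mu\min\{\f14,\mu^\beta\ell_0/N\}$. So
\[
Q(u)\ge A_0\min\big\{(\mu/4)^{q/2},(\ell_0/N)^{q/2}\mu^{\gamma+\kappa}\big\}\ge(\theta+1)\mu^\gamma
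\]
for all $\mu\le\mu_-$, with $\mu_-$ independent of $R$. These masses are in $\M(\G)$.

If there is no initial interval, then $\kappa\ge0$. The links give $u(o_i)^2\le2u(o)^2+d_iT$. By \eqref{cl}, up to negligible multiples of $\sqrt{\mu T}$,
\[
\ell_iu(\vv)^2\le\min\{\mu,T/C_i\}\quad(\vv\in\CC_i,\ i\ge1),\qquad u(\vv_h)^2\le\min\{2\sqrt{\mu T},hT\},
\]
while at the two vertices of $\CC_0$ the value $u^2$ is itself such a multiple. Therefore
\[
\max_Vu^2\le CT+o(1)\sqrt{\mu T},\qquad Q(u)\le C\eps^{-1}\mu^{q/2-1}T+o(1)(\mu T)^{q/4}.
\]
By Corollary \ref{cor:thick}, $\mu\notin\M(\G)$ when $\mu^{q/2-1}\le c\eps$.

We have thus found a window $I=[\mu_-,\mu_+]$, independent of $R$, outside which $\M(\G)$ and $S$ agree, except possibly in the range
\begin{equation}\label{left}
q=q_\#,\qquad\mu<\mu_-,\qquad\mu^{\gamma-1}\ge c\eps.
\end{equation}
Enlarging $I$, we may assume that it contains all the $a_i,b_i$ in its interior, and that $B(2\mu_-)^{p/2-1}\le C_i/2$ for $i\ge1$.

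\smallskip
\emph{Step 3: a model functional.} Let $X\subset H^1(\G)$ be the space of functions with the same restriction to all the half--lines. It contains the ground states. Let $e_0$ equal $\ell_0^{-1/2}$ on the bounded edges and $\ell_0^{-1/2}e^{-x}$ on the half--lines. For $i\ge1$, let $e_i$ equal $\ell_i^{-1/2}$ on $\CC_i$, be linear on the links of $\CC_i$, and vanish elsewhere. Each $u\in X$ is uniquely of the form $u=\sum_{i\ge0}y_ie_i+w$, with $w(o_i)=0$ for all $i$. We use the norm $\|u\|^2=|y|^2+\|w\|_{H^1}^2$ and set
\[
f_0(\mu)=-A_0\mu^{q/2},\qquad f_i(\mu)=C_i\mu-B\mu^{p/2}-A_i\mu^{q/2}\quad(i\ge1),
\]
\[
\bar F(u)=\sum_{i\ge0}f_i(y_i^2)+\f12T(w)-\mathcal N(w),\qquad\bar m(u)=|y|^2+\|w\|_2^2.
\]
We claim that
\begin{equation}\label{model}
F-\bar F\ \text{ and }\ \|\cdot\|_2^2-\bar m\ \text{ are $o(\eps)$ in $C^2$ on bounded subsets of $X$.}
\end{equation}

Indeed, $|w|\le\sqrt{\ell_i/\nu}\,\|u\|$ on $\CC_i$, and $|w|\le\|u\|/\sqrt N$ on the half--lines. Also $\|e_0\|_\infty$ and the $H^1$ norm of $e_0$ outside $\CC_0$ are negligible. Hence the clusters, the half--lines and $\PP_h$ produce only negligible errors, apart from the replacement of $\f1p\ell_i^{1-p/2}$ by $B$ for $i\ge1$. On the links of $\CC_i$, the kinetic energy is exactly $C_iy_i^2+\f12\int|w'|^2$, and $|w|\le\sqrt{d_i}\,\|u\|$. So the links produce an error $O(d_i/R+d_i^{3/2}R^{-1/2})$ in the mass and $O(d_i^{1+p/2})$ in $P$. If $q<q_\#$, these errors tend to $0$. If $q=q_\#$, then $p<\f{10}3$, and the three terms divided by $\eps$ are of order
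\[
R^{p-4},\qquad R^{(5p-18)/4},\qquad R^{p^2/4-3}.
\]
All three tend to $0$, and \eqref{model} is proved. The same estimates give $\|u\|^2\le2(\|u\|_2^2+T(u))$.

\smallskip
\emph{Step 4: local minimizers.} If $\eta$ is small, there are compact intervals $I_i\subset I$, independent of $R$, such that
\begin{equation}\label{Ii}
f_i\le-c\ \text{ on }I_i,\qquad f_i+\theta\mu^\gamma\ge c\ \text{ on }I\setminus I_i.
\end{equation}
For $i\ge1$, we take $I_i=I$ if $q=q_\#$, and a small neighbourhood of $[a_i,b_i]$ if $q<q_\#$. We take as $I_0$ a small neighbourhood of $[\mu_-,b_0]$ in $I$, or the empty set if there is no initial interval. By concavity, $f_i'\le f_i/\mu\le-c$ on $I_i$.

Let $\mu\in I_i$ and $\xi=((y_j)_{j\ne i},w)$. Near $\sqrt\mu\,e_i$ we can solve the constraint $\|u\|_2^2=\mu$ for $y_i$. By \eqref{model}, the energy $F$ becomes a function
\[
\Psi(\mu,\xi)=f_i(\mu-\bar m(\xi))+\bar F(\xi)+o(\eps),
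\]
where the error is measured in $C^2(I_i\times\{\|\xi\|\le r_0\})$ and $r_0>0$ is small and fixed. At $\xi=0$, the $\xi$--gradient of the main term vanishes, and its Hessian is
\[
-2f_i'(\mu)\bar m(\xi)+T(w)+2\sum_{j\ne i}C_jy_j^2\ge c\|\xi\|^2.
\]
Reducing $r_0$, we get $\Psi_{\xi\xi}\ge c$ on the ball. So $\Psi(\mu,\cdot)$ has a unique minimum point $\xi(\mu)$ there, which satisfies $\|\xi(\mu)\|=o(\eps)$ and is $C^1$ in $\mu$. The minimum value $\hat f_i(\mu)$ satisfies
\begin{equation}\label{env}
\hat f_i'=\Psi_\mu,\qquad\hat f_i''=\Psi_{\mu\mu}-\Psi_{\mu\xi}\Psi_{\xi\xi}^{-1}\Psi_{\xi\mu}\qquad\text{at }(\mu,\xi(\mu)).
\end{equation}
Hence $\hat f_i=f_i+o(\eps)$ in $C^2(I_i)$. For fixed $R$, the parameters in $\Pi$ change only the lengths of the edges. Pulling back to a fixed graph and using the uniqueness of $\xi(\mu)$, we see that $\hat f_i$ and $\hat f_i'$ depend continuously on them.

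\smallskip
\emph{Step 5: choice of the parameters.} On $z(I_i)$ we have
\[
g_i(z):=\f{\hat f_i(\mu)+\theta\mu^\gamma}\mu=C_i-A_iz+\psi(z)+\rho_i(z),\qquad\|\rho_i\|_{C^2}=o(\eps),
\]
so $g_i$ is strictly convex. To each point of $\Pi$ associate the coefficients of the chords of $\psi+\rho_i$ between $z(a_i)$ and $z(b_i)$, for $i\ge1$. If there is an initial interval, associate to it also the number $(\psi+\rho_0)(z(b_0))/z(b_0)$. This map is continuous, and its values are within $o(\eps)$ of the centre of $\Pi$. By Brouwer's theorem it has a fixed point, which we choose as our parameter.

Then, for $i\ge1$, $g_i$ vanishes at $z(a_i)$ and $z(b_i)$, with a double zero if $a_i=b_i$. If there is an initial interval, $g_0$ vanishes at $z(b_0)$ and is negative at $z(\mu_-)$. By strict convexity,
\begin{equation}\label{tuned}
\{\mu\in I_i:\hat f_i(\mu)+\theta\mu^\gamma\le0\}=[a_i,b_i],
\end{equation}
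where $a_0:=\mu_-$. By \eqref{crit} and Step 2, $S\subset\M(\G)$.

\smallskip
\emph{Step 6: there are no other masses.} Suppose that, along a sequence $R\to+\infty$, there are ground states $u$ at masses $\mu\notin S$. By Step 2, either $\mu\in I$ or \eqref{left} holds. By \eqref{bound}, $\|u\|^2\le C\mu$, so $\bar m=\bar m(u)=\mu(1+o(\eps))$. If there is a final interval then $\mu<a$, so \eqref{probe} applies to $w$.

Let $\mu\in I$. By \eqref{Ii} and \eqref{tuned}, $f_j(\mu)\ge-\theta\mu^\gamma-o(1)$ for every $j$. Moreover $f_j(t\bar m)\ge t^\sigma f_j(\bar m)$ for $0\le t\le1$. With $t_j=y_j^2/\bar m$ we obtain
\[
0\ge J(u)\ge\theta\mu^\gamma\Big(1-\sum_jt_j^\sigma\Big)+\f14T(w)-o(1).
\]
Since $\sigma>1$ and $\sum_jt_j\le1$, along a subsequence $T(w)\to0$ and $t_i\to1$ for some $i$. Then $F(u)=f_i(\mu)+o(1)$, so $\mu\in I_i$ by \eqref{Ii}. Also $u$ or $-u$ lies in the neighbourhood of $\sqrt\mu\,e_i$ considered in Step 4. Hence $J(u)\ge\hat f_i(\mu)+\theta\mu^\gamma>0$ by \eqref{tuned}, a contradiction.

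In the range \eqref{left} we have $q=2\gamma$, $A_0=0$, and $A_i\le\theta$ for $i\ge1$. By the choice of $\mu_-$,
\[
\bar F(u)+\theta\bar m^\gamma\ge\f12\sum_{i\ge1}C_iy_i^2+\f14T(w)+\theta\bar m^{\gamma-1}\big(y_0^2+\|w\|_2^2\big)\ge c\eps\|u\|^2.
\]
The errors in \eqref{model} vanish at $0$ together with their gradients. So $J(u)$ differs from the left--hand side by $o(\eps)\|u\|^2$, and again $J(u)>0$.

Therefore $\M(\G)=S$ for large $R$. \qed

\section{Prescribed masses for $q>q_\#$: proof of Theorem \ref{thm:high}(i)}\label{sec:high}

Here $p<q<4$ and $\kappa>0$. By \eqref{scal}, $\M(\eps^{-\beta}\G)=\eps\M^\tau(\G)$ with $\tau=\eps^\kappa$. So it is enough to find, for every small $\tau$, a graph $\G\in\GG$ with $\M^\tau(\G)=S$. Write $S$ as the union of $[a,+\infty)$ and of compact intervals $[a_i,b_i]$, and let $\underline a=\min S$. The symbols $o(\cdot)$ and $O(\cdot)$ now refer to $\tau\to0$.

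We shall use Weinstein's coercivity theorem \cite{W}: for $2<p<6$, the form
\begin{equation}\label{wein}
\int_\R\big(|\zeta'|^2+k_\mu^2\zeta^2-(p-1)\phi_\mu^{p-2}\zeta^2\big)\,dx
\end{equation}
has $\phi_\mu'$ in its kernel, and it is at least $c\|\zeta\|_{H^1}^2$ when $\zeta$ is $L^2$--orthogonal to $\phi_\mu$ and $\phi_\mu'$.

\smallskip
\emph{Step 1: the graphs and the extreme masses.} Start from a vertex $o$ with three half--lines, and attach to it $\PP_h$ with $h=\log(1/\tau)/(8k_a)$. Fix $\Lambda>\max\{a,1\}$ with $(4-q)k_\Lambda\ge16k_a$. Then $e^{-(4-q)k_\mu h}\le\tau^2$ for $\mu\ge\Lambda$, so Lemma \ref{lem:neck} gives $[\Lambda,+\infty)\subset\M^\tau(\G)$ for small $\tau$. We add $[a,\Lambda]$ to the list of compact intervals.

Let $0<t_1<\dots<t_\nu$ be numbers independent of $\tau$, to be chosen in Step 2, and let $L=3\log(1/\tau)/k_{\underline a/2}$. For each $i$ we attach to $o$ a \emph{tower} with vertices $\vv_1,\dots,\vv_\nu$ and the following edges:
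\begin{itemize}
\item a \emph{top loop} of length $2t_1$ at $\vv_1$, whose midpoint we call $x_i$;
\item two edges of length $t_{j+1}-t_j$ from $\vv_j$ to $\vv_{j+1}$, for each $j<\nu$;
\item two edges of length $L$ from $\vv_\nu$ to $o$;
\item two \emph{small loops}, of length $\tau l_i'$ at $\vv_1$ and $\tau l_i''$ at $\vv_\nu$.
\end{itemize}
The resulting graph is in $\GG$, and its number of vertices does not depend on $\tau$. For small $\tau$ we have $\operatorname{diam}V\le K\log(1/\tau)$, where $K$ depends only on $p$ and $S$.

Fix $\mu_-<\min\{1,\underline a/2\}$ with $8Kk_{\mu_-}\le1$. Suppose that there is a ground state at a mass $\mu\le\mu_-$, and normalize. By \eqref{apriori}, $\Delta\le C\tau s^q=o(1)$, so $k\le2k_1$ by Lemma \ref{lem:prof}(a). Then \eqref{third} gives $s^2\le C\tau^{-1/2}\Delta\le C\tau^{1/2}s^q$. This is impossible for small $\tau$. It remains to study the masses in $I=[\mu_-,\Lambda]$, an interval that does not depend on the $t_j$.

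\smallskip
\emph{Step 2: choice of the $t_j$.} We regard
\[
G(\mu)=\f1q\sum_{j=1}^\nu\phi_\mu(t_j)^q,\qquad\psi_1=\f{\phi_\mu'(t_1)^2}{2G(\mu)},\qquad\psi_2=\f{\phi_\mu'(t_\nu)^2}{2G(\mu)}
\]
as functions of $z=k_\mu$, for $\mu\in I$. We can choose the $t_j$ so that
\begin{equation}\label{conv}
\psi_1'>0>\psi_2',\qquad\psi_1''>0,\qquad\psi_2''>0.
\end{equation}
To see this, take $t_1=t/2$ and $t_\nu=2t$, and first replace $G$ by $\phi_\mu(t)^q$. By \eqref{sol}, the functions $\log\psi_1-(q-1)tz$ and $\log\psi_2+(4-q)tz$ stay bounded in $C^2$ as $t\to+\infty$. So \eqref{conv} holds for a large $t$, which we fix. If $\nu$ is large and $t_2,\dots,t_{\nu-1}$ are close to $t$, then $qG/\nu$ is close to $\phi_\mu(t)^q$ in $C^2$, and \eqref{conv} persists.

Consider the requirement that $l_i'\psi_1+l_i''\psi_2-1$ vanish at $z=k_{a_i}$, together with its divided difference between $k_{a_i}$ and $k_{b_i}$ (its derivative, if $a_i=b_i$). By \eqref{conv}, this linear system for $(l_i',l_i'')$ is invertible and its solution has positive entries. We let the parameters $l_i',l_i''$ range in a small box $\Pi$ centred at these solutions, and we set
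\[
\Phi_i(\mu)=G(\mu)\big(l_i'\psi_1+l_i''\psi_2-1\big).
\]
At the centre of $\Pi$, strict convexity gives $\{\mu\in I:\Phi_i(\mu)\le0\}=[a_i,b_i]$.

\smallskip
\emph{Step 3: local minimizers.} Let $\Gamma_i$ be a trail that comes from a half--line, runs through the whole $i$--th tower except its small loops, and leaves along another half--line. We parametrize it so that $\Gamma_i(0)=x_i$. Let $\chi$ be an even cut--off function, equal to $1$ on $[0,t_\nu+L-1]$ and to $0$ beyond $t_\nu+L$. Define $U_\mu(\Gamma_i(t))=\chi(t)\phi_\mu(t)$, and extend $U_\mu$ by constants to the two small loops and by zero to the rest of $\G$. For $\mu\in I':=[\underline a/2,\Lambda]$ and small $\xi\in H^1(\G)$ with $\xi(x_i)=0$, put
\[
\Psi(\mu,\xi)=J^\tau\Big(\sqrt\mu\,\f{U_\mu+\xi}{\|U_\mu+\xi\|_2}\Big).
\]
This is a smooth function of $\mu$ and of the four quantities $T$, $\|\cdot\|_2^2$, $P$, $\tau Q$ evaluated at $U_\mu+\xi$. We claim that there is $r_0>0$ such that, for $\|\xi\|=\|\xi\|_{H^1}\le r_0$ and $j=0,1,2$, uniformly on $\Pi$,
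\begin{gather}
\partial_\mu^j\Psi(\mu,\xi)=\tau\,\partial_\mu^j\Phi_i(\mu)+O(\tau^2+\|\xi\|^2),\label{e1}\\
\|\Psi_\xi\|+\|\Psi_{\mu\xi}\|=O(\tau+\|\xi\|),\qquad\Psi_{\xi\xi}\ge c.\label{e2}
\end{gather}

We first consider the terms of order $0$ and $1$ in $\xi$. Without the cut--off, the small loops and $\tau Q$, they would be those of the soliton on the line, and they would vanish for every $\mu$. Since $e^{-k_\mu L}\le\tau^3$ on $I'$, the cut--off changes them by $O(\tau^2)$ in $C^2(I')$. The small loops and $\tau Q$ change them by $O(\tau)$ in $C^2(I')$. More precisely, $\tau Q$ adds $-\tau G$ to $\Psi(\mu,0)$, up to $O(\tau^2)$. A small loop of length $\tau l$ at $\vv_j$ adds $\tau l\phi_\mu(t_j)^2$ to the mass and $\tau l\phi_\mu(t_j)^p$ to $P$. So, up to $O(\tau^2)$, it adds to $\Psi(\mu,0)$ the amount
\[
\tau l\Big(\f{k_\mu^2}2\phi_\mu(t_j)^2-\f1p\phi_\mu(t_j)^p\Big)=\f{\tau l}2\phi_\mu'(t_j)^2.
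\]
Thus $\Psi(\mu,0)=\tau\Phi_i+O(\tau^2)$ and $\Psi_\xi(\mu,0)=O(\tau)$, both in $C^2(I')$.

Next we check that, for each of the four quantities and its first two $\mu$--derivatives, the remainder after the linear term in $\xi$ is $O(\|\xi\|^2)$. This is clear for $T$ and for the mass. It is clear for $Q$ too, since at each vertex either $U_\mu\ge c$ or $U_\mu=0$ for all $\mu$. For $P$ itself it follows from $p>2$. For the $\mu$--derivatives of $P$, note that $|\partial_\mu^jU_\mu|\le C(1+d)^jU_\mu$, where $d=d(x_i,\cdot)$. Since $p<4$, the remainders after the linear terms of $|1+x|^{p-2}$ and $|1+x|^{p-2}(1+x)$ are at most $Cx^2(1+|x|)^{(p-3)_+}$ for all $x\in\R$. Taking $x=\xi/U_\mu$, we bound the integrand of the remainder by
\[
C(1+d)^2U_\mu^{\min\{p-2,1\}}\xi^2\le C\xi^2.
\]
In the same way, $\big||1+x|^{p-2}-1\big|\le C|x|(1+|x|)^{(p-3)_+}$ shows that the mixed derivative of $P$ differs by $O(\|\xi\|)$ from its value at $\xi=0$. This proves \eqref{e1} and the first part of \eqref{e2}.

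Finally, up to $o(1)\|\xi\|^2$, the Hessian $\Psi_{\xi\xi}(\mu,0)$ is the sum of two terms. One is $\int_{\G\setminus\Gamma_i}(|\xi'|^2+k_\mu^2\xi^2)\,dx$. The other is the form \eqref{wein}, evaluated at the component of $v=\xi\circ\Gamma_i$ orthogonal to $\phi_\mu$; it controls the squared $H^1$ distance of $v$ from $\operatorname{span}\{\phi_\mu,\phi_\mu'\}$. Now $v(0)=0$ and $v(t_1)=v(-t_1)$, and no non--zero element of that span satisfies both conditions. So the distance is at least $c\|v\|_{H^1}$, and $\Psi_{\xi\xi}(\mu,0)\ge c$. The Hessian is continuous in $\xi$, uniformly in $\tau$, and \eqref{e2} follows.

By \eqref{e2}, $\Psi(\mu,\cdot)$ has a unique minimum point in the ball of radius $r_0$, and its norm is $O(\tau)$. By \eqref{env}, \eqref{e1} and \eqref{e2}, the minimum value $\hat f_i$ satisfies
\[
\f{\hat f_i}{\tau G}=l_i'\psi_1+l_i''\psi_2-1+O(\tau)\qquad\text{in }C^2(I').
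\]
In particular, this function is strictly convex in $z$. As in Section \ref{sec:low}, $\hat f_i$ and $\hat f_i'$ depend continuously on the parameters. We require that $\hat f_i/(\tau G)$ vanish at $k_{a_i}$ together with its divided difference between $k_{a_i}$ and $k_{b_i}$, for all $i$. These conditions are a continuous $O(\tau)$ perturbation of the invertible linear systems of Step 2. By Brouwer's theorem they have a solution within $O(\tau)$ of the centre of $\Pi$. For this choice,
\begin{equation}\label{tuned2}
\{\mu\in I':\hat f_i(\mu)\le0\}=[a_i,b_i],
\end{equation}
and so $S\subset\M^\tau(\G)$.

\smallskip
\emph{Step 4: there are no other masses.} Suppose that, along a sequence $\tau\to0$, there are positive ground states $u$ at masses $\mu\notin S$. By Step 1 we may assume that $\mu\to\bar\mu\in[\mu_-,a]$. By \eqref{apriori}, $\sqrt\Delta\le C\sqrt\tau\,s^{q/2}$ and $s\le C$. Fix a maximum point $x_0$ of $u$.

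Lemma \ref{lem:prof}(b) gives $u(o)\le C\sqrt\Delta=o(s)$. Since $k\le2k_a$, part (c) shows that at the other vertex of $\PP_h$ we have $u\le C\tau^{-1/4}\sqrt\Delta=o(s)$. Now consider a tower whose top loop does not contain $x_0$ in its interior. We may delete that loop from a trail through $x_0$, and then (b) and (c) give $u\le C\sqrt\Delta=o(s)$ at all the vertices of the tower. But $u=s$ at some vertex. So, along a subsequence, $x_0=\Gamma_i(y)$ with $|y|<t_1$ for a fixed $i$.

We apply Lemma \ref{lem:prof}(a) to the trail $\Gamma_i(y+\cdot)$. Since $u(\Gamma_i(t_1))=u(\Gamma_i(-t_1))$, every limit $\bar y$ of $y$ satisfies $\phi_{\bar\mu}(t_1-\bar y)=\phi_{\bar\mu}(t_1+\bar y)$. Hence $y\to0$, and $\|u-U_\mu\|_{H^1}\to0$. Keeping only the two small loops of this tower in the inequality of (a), we get
\[
0\ge\f{J^\tau(u)}\tau\ge l_i'W(\phi_{\bar\mu}(t_1))+l_i''W(\phi_{\bar\mu}(t_\nu))-G(\bar\mu)+o(1)=\Phi_i(\bar\mu)+o(1).
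\]
The parameters tend to the centre of $\Pi$, so $\bar\mu\in[a_i,b_i]$ by Step 2, and eventually $\mu\in I'$. Moreover $u$ is a multiple of $U_\mu+\xi$, with $\xi(x_i)=0$ and $\|\xi\|\to0$. Therefore $J^\tau(u)\ge\hat f_i(\mu)>0$ by \eqref{tuned2}, a contradiction.

Thus $\M^\tau(\G)=S$ for all small $\tau$. \qed

\end{document}
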